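\documentclass[10pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\states}{\mathcal{X}}
\newcommand{\gambles}{\reals^{\states}}
\newcommand{\rateset}{\mathcal{Q}}
\newcommand{\lrate}{\underline{Q}}
\newcommand{\urate}{\overline{Q}}
\newcommand{\ind}[1]{\mathbb{I}_{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lE}{\underline{\mathbb{E}}}
\newcommand{\uE}{\overline{\mathbb{E}}}
\newcommand{\PI}{\mathcal{P}^{\mathrm{I}}}
\newcommand{\PM}{\mathcal{P}^{\mathrm{M}}}
\newcommand{\PHM}{\mathcal{P}^{\mathrm{HM}}}

\title{Hitting Times for Continuous-Time Imprecise-Markov Chains:\\ A Short Proof}
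\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of Krak's characterization of the lower and upper expected hitting times of continuous-time imprecise-Markov chains. His result says that these quantities are the same whether one allows homogeneous Markov chains, all Markov chains, or general processes, and that they are the minimal non-negative solutions of two non-linear systems.

We solve the systems first, by maximizing a sum over a compact set. A Dynkin inequality, derived directly from the definition of the processes, then identifies the solutions with the hitting times. The argument also shows that the solutions are unique, and it needs neither absorbing target states nor a convex set of rate matrices.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about the expected time that a continuous-time \emph{imprecise-Markov chain} \citep{skulj2015,krak2017} needs to reach a set of target states. Such a model is a set of stochastic processes whose transition rates are constrained by a set $\rateset$ of rate matrices. It comes in three types, according to whether its elements must be homogeneous Markov chains, must be Markov chains, or may depend arbitrarily on time and history.

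\citet[Thms 1 and 2]{krak2022} proved that the three types have the same lower and upper expected hitting times, and that these are the minimal non-negative solutions of a non-linear version of the classical hitting time equations. His proof reduces the problem to the discrete-time theorem of \citet{krak2019}. The reduction requires a re-norming of a non-linear semigroup, discretization estimates that are uniform over $\rateset$, game-theoretic expectations, and the convergence theorems of \citet{erreygers2021}. Minimality of the upper solution takes a further fixed-point argument. We know of no other proof. The recent work of \citet{sangalli2026a} and \citet{sangalli2026b} is in discrete time.

We prove both theorems without any of these tools, by starting from the equations rather than from the hitting times. There are two steps. One shows that any solutions of the lower and upper systems enclose the expected hitting time of every admissible process. The other shows that solutions exist. Each solution also solves the \emph{linear} system of a single matrix in $\rateset$, so both bounds are attained by homogeneous chains, and the theorems follow.

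The ideas behind these steps are classical. The first is the \emph{verification} argument of stochastic control; see \citet{guo2009} for continuous-time decision processes and \citet{cohen2013} for control up to a hitting time. In imprecise settings, supermartingales were used in discrete time by \citet{decooman2016}, and a Dynkin-type formula for sublinear semigroups was given by \citet{kuhn2019}. The second step is Perron's method of maximal subsolutions, which also underlies the linear programming approach to decision processes \citep{puterman1994}. Discrete-time existence and uniqueness results of this kind are due to \citet{bertsekas1991} and, for imprecise-Markov chains, to \citet{krak2021a}. Our contribution is to carry this approach out for the most general type of imprecise-Markov chain. Its elements are not specified by a policy or an intensity process, and their transition probabilities need not be differentiable.

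Sections~\ref{sec:prelim} and~\ref{sec:imc} recall the setting. Section~\ref{sec:stopped} contains the first step, and Section~\ref{sec:main} contains the second step and the main results. Section~\ref{sec:summary} concludes. Two routine lemmas are proved in the appendix. Apart from definitions and the existence of homogeneous chains, we take nothing from the literature beyond the bounded and monotone convergence theorems.

\section{Preliminaries}\label{sec:prelim}

Let $\states$ be a finite state space, and let $\gambles$ be the space of real functions on $\states$, with the supremum norm $\norm{\cdot}$. Inequalities and products of functions are pointwise. We write $\ind{B}$ for the indicator of a set or event $B$, abbreviate $\ind{\{x\}}$ to $\ind{x}$, and write $I$ for the identity. A matrix $Q$ acts by $Qf(x)=\sum_y Q(x,y)f(y)$. It is a \emph{rate matrix} if its off-diagonal entries are non-negative and its rows sum to zero.

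\subsection{Processes \& Transition Dynamics}

Sample paths are c\`adl\`ag maps from $[0,\infty)$ to $\states$, and $X_t$ is the state at time $t$. Since $\states$ is finite, each path is constant on a right neighborhood of each time point. A \emph{history} is an event
\[
H=\{X_{t_0}=x_0,\dots,X_{t_n}=x_n\},\qquad 0\le t_0<\dots<t_n ,
\]
and we say that it \emph{ends} at $t_n$. The empty history, which imposes no condition, is also allowed. For a process $P$ and times $r\le s$ later than those in $H$, define the transition matrix
\[
T_{r,H}^{s}(y,z)\coloneqq P(X_s=z\mid X_r=y,\,H).
\]
Following \citet{krak2017}, we regard conditional probabilities as part of the specification of $P$, so null conditioning events cause no difficulty. We use only that they obey the product rule and that, as in \citet{krak2022}, each $P(\,\cdot\mid X_0=x)$ is a probability measure on the $\sigma$-algebra generated by the $X_t$.

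The process is a \emph{Markov chain} if $T_{r,H}^s$ does not depend on $H$. For every rate matrix $Q$ there is a \emph{homogeneous} Markov chain with rate matrix $Q$, that is, one with $T_{r,H}^s=e^{Q(s-r)}$ \citep{norris1998}.

\subsection{Hitting Times}

Fix a non-empty target set $A\subset\states$. Its \emph{hitting time} is
\[
\tau\coloneqq\inf\{t\ge0: X_t\in A\}\in[0,\infty].
\]
If $\tau<\infty$, then by right-continuity the path lies in $A$ throughout some interval $[\tau,\tau+\delta)$ with $\delta>0$. We write $\E_P[\tau\mid X_0]$ for the function $x\mapsto\E_P[\tau\mid X_0=x]$.

Given an operator $L$ on $\gambles$, the \emph{hitting system} of $L$ is $\ind{A}h=\ind{A^c}+\ind{A^c}Lh$, with unknown $h\in\gambles$. Written out, it says that
\begin{equation}\label{eq:system}
h=0\ \text{ on }A\qquad\text{and}\qquad Lh=-1\ \text{ on }A^c .
\end{equation}

\section{Imprecise-Markov Chains}\label{sec:imc}

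Let $\rateset$ be a non-empty compact set of rate matrices with \emph{separately specified rows}: any matrix assembled by taking its $x$-row from some $Q_x\in\rateset$, for each $x\in\states$, is again in $\rateset$. \citet{krak2022} also assumes that $\rateset$ is convex, which we will not need.

\subsection{Sets of Processes \& Types}

We use the definitions to which \citet{krak2022} refers; see \citet[Secs 4 and 6]{krak2017} and \citet[Secs 4.6 and 5.2]{krak2021b}. The set $\PI_\rateset$ consists of the processes with the following property. For every history $H$ and every $t$ later than the times in $H$, the quotients
\begin{equation}\label{eq:quotients}
\frac{T_{t,H}^{t+\Delta}-I}{\Delta}
\qquad\text{and, if $t>0$,}\qquad
\frac{T_{t-\Delta,H}^{t}-I}{\Delta}
\end{equation}
stay bounded as $\Delta\to0^+$, and all their accumulation points belong to $\rateset$. In the terminology of these references, $P$ is well-behaved and its outer partial derivatives are contained in $\rateset$. No uniformity in $t$ or $H$ is assumed.

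The set $\PM_\rateset$ consists of the Markov chains in $\PI_\rateset$, and $\PHM_\rateset$ of the homogeneous Markov chains with rate matrix in $\rateset$. Thus
\begin{equation}\label{eq:nested}
\PHM_\rateset\subseteq\PM_\rateset\subseteq\PI_\rateset .
\end{equation}
The lower and upper expectations $\lE^{\mathrm I}_\rateset$ and $\uE^{\mathrm I}_\rateset$ are the infimum and supremum of $\E_P$ over $P\in\PI_\rateset$, and likewise for the other two types.

\subsection{Rate Operators}

The \emph{lower} and \emph{upper rate operators} are given by
\[
\lrate f(x)\coloneqq\min_{Q\in\rateset}Qf(x)\qquad\text{and}\qquad\urate f(x)\coloneqq\max_{Q\in\rateset}Qf(x),
\]
so that $\urate(-f)=-\lrate f$. Each $L\in\{\lrate,\urate\}$ has the following properties.
\begin{enumerate}[label=(L\arabic*),leftmargin=3em]
\item\label{L1} $L$ is continuous and $L(\lambda f)=\lambda Lf$ for $\lambda\ge0$. Indeed, $L$ is an envelope of a bounded set of matrices.
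\item\label{L2} $L(f+\epsilon\ind{x})(y)\ge Lf(y)$ for $\epsilon\ge0$ and $y\ne x$. Indeed, $Q(y,x)\ge0$ for all $Q\in\rateset$.
\item\label{L3} For each $f$ there is a $Q\in\rateset$ with $Qf=Lf$. Indeed, we can optimize each row separately and assemble the results.
\end{enumerate}
For $P\in\PI_\rateset$, and $H$ and $t>0$ as in~\eqref{eq:quotients}, the condition on the quotients gives
\begin{equation}\label{eq:local}
\lim_{\Delta\to0^+}T_{t-\Delta,H}^{t}=I
\qquad\text{and}\qquad
\limsup_{\Delta\to0^+}\frac{(T_{t,H}^{t+\Delta}-I)f(y)}{\Delta}\le\urate f(y)
\end{equation}
for all $f\in\gambles$ and $y\in\states$. For the inequality, take a sequence that realizes the limit superior, and a subsequence along which the quotient converges to some $Q\in\rateset$. This is all that we will use about the dynamics of $P$.

\subsection{Class Structure}

\citet{krak2022} assumes that the states in $A$ are absorbing and that $A$ is lower reachable. We keep only the second assumption. It is stated in terms of $e^{\lrate t}\coloneqq\lim_{n\to\infty}(I+\frac tn\lrate)^n$; see \citet{debock2017}.

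\begin{assumption}\label{ass:reach}
$e^{\lrate t}\ind{A}(x)>0$ for all $t>0$ and $x\in A^c$.
\end{assumption}

It enters only through the fact that no matrix in $\rateset$ can trap the process outside $A$:\footnote{\citet{krak2022} also describes reachability by paths $x_1,\dots,x_{n+1}$ into $A$ with $\lrate\ind{x_{k+1}}(x_k)>0$ for each $k$. That condition gives Lemma~\ref{lem:exit} as well, since such a path that starts in $C$ must leave $C$.}

\begin{lemma}\label{lem:exit}
For every $Q\in\rateset$ and every non-empty $C\subseteq A^c$, there are $x\in C$ and $y\notin C$ with $Q(x,y)>0$.
\end{lemma}

\section{Stopped Dynamics}\label{sec:stopped}

This section does not use Assumption~\ref{ass:reach}. Fix $P\in\PI_\rateset$ and $x\in\states$, and write $\E$ for $\E_P[\,\cdot\mid X_0=x]$. To integrate the local bound~\eqref{eq:local}, we use a standard fact about the upper right derivative $D^+\phi(r)\coloneqq\limsup_{\Delta\to0^+}(\phi(r+\Delta)-\phi(r))/\Delta$.

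\begin{lemma}\label{lem:dini}
If $\phi$ is continuous on $[a,\infty)$ and $D^+\phi\le0$ on $(a,\infty)$, then $\phi$ is non-increasing on $[a,\infty)$.
\end{lemma}

This yields an inequality form of Dynkin's formula.

\begin{proposition}\label{prop:dynkin}
For all $f\in\gambles$ and $t>0$,
\[
\E\bigl[f(X_{\tau\wedge t})\bigr]\le f(x)+\E\Bigl[\int_0^{\tau\wedge t}\urate f(X_v)\,\mathrm{d}v\Bigr].
\]
\end{proposition}

\begin{proof}
Let $M_s\coloneqq f(X_s)-\int_0^s\urate f(X_v)\,\mathrm{d}v$. This process is right-continuous, and uniformly bounded on bounded time intervals. We have to show that $\E[M_{\tau\wedge t}]\le f(x)$.

Take a history $H$ that starts with $X_0=x$ and ends at time $a$, and let $\phi(s)\coloneqq\E[\ind{H}M_s]$. By bounded convergence, $\phi$ is right-continuous. For $a<r<s$, conditioning on $H$ and $X_r$ gives
\[
\phi(s)-\phi(r)=\E\Bigl[\ind{H}\,(T_{r,H}^s-I)f(X_r)\Bigr]-\E\Bigl[\ind{H}\int_r^s\urate f(X_v)\,\mathrm{d}v\Bigr].
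\]
Letting $r\uparrow s$ and using the first part of~\eqref{eq:local}, we see that $\phi$ is left-continuous on $(a,\infty)$. Next, divide by $s-r$ and let $s\downarrow r$. The first expectation is a finite sum over the values of $X_r$, so by~\eqref{eq:local} its quotient has limit superior at most $\E[\ind{H}\urate f(X_r)]$. The quotient of the second expectation tends to this same value, by right-continuity and bounded convergence. Hence $D^+\phi(r)\le0$, and Lemma~\ref{lem:dini} gives
\begin{equation}\label{eq:super}
\E\bigl[\ind{H}(M_s-M_a)\bigr]\le0\qquad\text{for all $s\ge a$.}
\end{equation}

The rest is the usual optional stopping argument. For an integer $m\geq1$, put $s_k\coloneqq kt/m$. Let $\sigma_m$ be the first of the times $s_0,\dots,s_m$ at which the path is in $A$, or $t$ if there is none. Then
\[
M_{\sigma_m}-M_0=\sum_{k=0}^{m-1}\ind{\{X_{s_0},\dots,X_{s_k}\in A^c\}}\,(M_{s_{k+1}}-M_{s_k}).
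\]
Given $X_0=x$, the event in the $k$-th term is a finite disjoint union of histories that end at $s_k$. So $\E[M_{\sigma_m}]\le f(x)$ by~\eqref{eq:super}. Finally, $\sigma_m\to\tau\wedge t$ from above, because a path remains in $A$ for a positive time after $\tau$. Right-continuity and bounded convergence give $\E[M_{\tau\wedge t}]\le f(x)$.
\end{proof}

Solutions of the hitting systems therefore bound the expected hitting time.

\begin{proposition}\label{prop:bounds}
Suppose that $\ell$ solves the hitting system of $\lrate$ and that $u$ solves the hitting system of $\urate$. Then $\ell\le\E_P[\tau\mid X_0]\le u$ for every $P\in\PI_\rateset$.
\end{proposition}

\begin{proof}
For $v<\tau$ we have $X_v\in A^c$, and hence $\urate(-\ell)(X_v)=1$ and $\urate u(X_v)=-1$. Proposition~\ref{prop:dynkin}, applied to $-\ell$ and to $u$, gives
\[
\ell(x)-\E[\ell(X_{\tau\wedge t})]\ \le\ \E[\tau\wedge t]\ \le\ u(x)-\E[u(X_{\tau\wedge t})].
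\]
Let $t\to\infty$. The middle term increases to $\E[\tau]$. The right-hand side is at most $2\norm{u}$, so $\tau$ is almost surely finite. Then $X_{\tau\wedge t}$ eventually equals $X_\tau\in A$, where $\ell$ and $u$ vanish. By bounded convergence, the outer terms tend to $\ell(x)$ and $u(x)$.
\end{proof}

\section{Hitting Times as Maximal Subsolutions}\label{sec:main}

It remains to solve the two systems, and one argument covers both.

\begin{proposition}\label{prop:exist}
For each $L\in\{\lrate,\urate\}$, the hitting system of $L$ has a non-negative solution.
\end{proposition}

\begin{proof}
Consider the set
\[
S\coloneqq\{f\in\gambles:\ f\ge0,\ \ f=0\text{ on }A,\ \ Lf\ge-1\text{ on }A^c\}.
\]
It contains $0$, and it is closed by~\ref{L1}. Suppose that it is unbounded. Then there are $f_n\in S$ with $\norm{f_n}\to\infty$ such that $f_n/\norm{f_n}$ converges to some $g$. This $g$ has maximum $1$, vanishes on $A$, and satisfies $Lg\ge0$ on $A^c$ by~\ref{L1}. Choose $Q\in\rateset$ with $Qg=Lg$ by~\ref{L3}, and apply Lemma~\ref{lem:exit} to $C\coloneqq\{g=1\}\subseteq A^c$. For the resulting $x\in C$ and $y\notin C$ we get the contradiction
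\[
0\le Qg(x)=\sum_{z\ne x}Q(x,z)\bigl(g(z)-1\bigr)\le Q(x,y)\bigl(g(y)-1\bigr)<0 .
\]
So $S$ is compact, and we can pick $h\in S$ that maximizes $\sum_{z}h(z)$.

If $Lh(x)>-1$ for some $x\in A^c$, then $h+\epsilon\ind{x}\in S$ for small $\epsilon>0$: the constraint at $x$ is preserved by~\ref{L1}, and the other constraints by~\ref{L2}. This contradicts the choice of $h$. Hence $h$ satisfies~\eqref{eq:system}.
\end{proof}

We can now prove the two theorems of \citet{krak2022}, under the weaker hypotheses of Section~\ref{sec:imc}.

\begin{theorem}\label{thm:types}
The three types of imprecise-Markov chain have the same lower and upper expected hitting times:
\begin{align*}
\underline h&\coloneqq\lE^{\mathrm{HM}}_\rateset[\tau\mid X_0]=\lE^{\mathrm{M}}_\rateset[\tau\mid X_0]=\lE^{\mathrm{I}}_\rateset[\tau\mid X_0],\\
\overline h&\coloneqq\uE^{\mathrm{HM}}_\rateset[\tau\mid X_0]=\uE^{\mathrm{M}}_\rateset[\tau\mid X_0]=\uE^{\mathrm{I}}_\rateset[\tau\mid X_0].
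\end{align*}
\end{theorem}

\begin{theorem}\label{thm:system}
The functions $\underline h$ and $\overline h$ are the unique solutions in $\gambles$ of
\[
\ind{A}\underline h=\ind{A^c}+\ind{A^c}\lrate\,\underline h
\qquad\text{and}\qquad
\ind{A}\overline h=\ind{A^c}+\ind{A^c}\urate\,\overline h ,
\]
respectively. In particular, they are the minimal non-negative solutions.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:types} and~\ref{thm:system}]
Let $\ell$ and $u$ be any solutions of the hitting systems of $\lrate$ and $\urate$; these exist by Proposition~\ref{prop:exist}. By Proposition~\ref{prop:bounds},
\[
\ell\le\E_P[\tau\mid X_0]\le u\qquad\text{for all $P\in\PI_\rateset$.}
\]
Choose $Q\in\rateset$ with $Q\ell=\lrate\ell$ by~\ref{L3}, and let $P\in\PHM_\rateset$ have rate matrix $Q$. The lower and upper rate operators of the singleton $\{Q\}$ both equal $Q$, so $\ell$ solves both of their hitting systems. Since $P\in\PI_{\{Q\}}$, Proposition~\ref{prop:bounds} for this singleton gives $\E_P[\tau\mid X_0]=\ell$. In the same way, a matrix with $Qu=\urate u$ gives a homogeneous chain whose expected hitting time is $u$.

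Both bounds are thus attained in the smallest of the nested sets~\eqref{eq:nested}. So all three lower expectations equal $\ell$, and all three upper expectations equal $u$. Because $\ell$ and $u$ were arbitrary solutions, they are the only ones, and they are non-negative because $\tau$ is.
\end{proof}

\section{Summary \& Conclusion}\label{sec:summary}

Both theorems follow from a Dynkin inequality and a maximization over a compact subset of $\gambles$. The first is the only place where the dynamics of a general process appear. The second is the only place where reachability is used.

The proof also identifies extremal models. Any $Q\in\rateset$ with $Q\underline h=\lrate\,\underline h$ attains the lower expected hitting time from all initial states at once, and similarly for $\overline h$. Convexity of $\rateset$ and absorption in $A$ played no role. Like \citet{krak2022}, we have not treated the case in which Assumption~\ref{ass:reach} fails, where expected hitting times can be infinite.

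\appendix

\section{Proofs for Sections~\ref{sec:imc} and~\ref{sec:stopped}}

\begin{proof}[Proof of Lemma~\ref{lem:exit}]
Suppose that $Q(x,y)=0$ for all $x\in C$ and $y\notin C$. For large $n$, the matrix $T\coloneqq I+\frac1nQ$ has non-negative entries, and $(I+\frac1n\lrate)f\le Tf$ for all $f$. By induction on the number of factors, $(I+\frac1n\lrate)^n\ind{A}\le T^n\ind{A}$. The right-hand side vanishes on $C$, since $\ind{A}$ does and $T$ preserves this property. Letting $n\to\infty$ gives $e^{\lrate}\ind{A}\le0$ on $C$, contrary to Assumption~\ref{ass:reach}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dini}]
Suppose not. By continuity, there are $a<b<c$ and $\epsilon>0$ such that $\psi(s)\coloneqq\phi(s)-\epsilon s$ satisfies $\psi(b)<\psi(c)$. The minimum of $\psi$ over $[b,c]$ is then attained at some $r<c$. There $D^+\psi(r)\ge0$, so $D^+\phi(r)\ge\epsilon>0$, a contradiction.
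\end{proof}

\end{document}
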